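# Quartic lower bound on the lifetime of asymptotic quantum many-body scar states in a spin chain with the Dzyaloshinskii-Moriya interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The DH model is an $S=\frac12$ chain with only the Dzyaloshinskii-Moriya interaction and a Zeeman field $h$. On $M$ sites, its known asymptotic quantum many-body scar (AQMBS) states have an energy variance of order $M^{-2}$, which guarantees a lifetime of order $M$. We prove that the lifetime is much longer when $h\neq0$. First, we construct dressed AQMBS states with logarithmic entanglement and evaluate their variance exactly. It is $O(M^{-4})$, and as a result both the dressed and the known states keep a fidelity close to one for times $o(M^2)$. Second, we prove a field-averaged golden-rule bound that extends this range to $o(M^4)$, except on a set of fields whose measure tends to zero. Both results hold at every soliton density and involve no strong-field expansion. They imply that wave packets of AQMBS states revive with a period proportional to $M^2$. At $h=0$, the lifetime is exactly of order $M$.

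## I. Introduction

Programmable quantum simulators can follow an isolated spin system long enough to test whether it thermalizes. Rydberg-atom experiments revealed initial states that relax anomalously slowly [1]. This behavior was traced to quantum many-body scar (QMBS) states, which are nonthermal eigenstates in an otherwise thermal spectrum [2]. Exact towers of QMBS states are known in many nonintegrable chains [3,4]. Gotta *et al.* [5] found that a tower can be accompanied by AQMBS states. These are orthogonal to the tower and weakly entangled, and their energy variance $\Delta E^2$ vanishes in the thermodynamic limit. Their signatures have been observed on a trapped-ion processor [6].

The DH model [7] is a simple setting for these states. Kunimi, Tomita, Katsura, and Kato [8] proposed a Rydberg realization of it and constructed its QMBS and AQMBS states. They proved $\Delta E^2\simeq\pi^2D^2/(4M^2)$ for a bounded number of solitons, where $D$ is the interaction strength, and treated larger numbers numerically. The Mandelstam-Tamm bound [9] then gives a lifetime of at least order $M$, and their fidelity data collapse as a function of $t/M$. Kunimi, Kato, and Katsura [10] later obtained AQMBS states at all densities as magnons of a parent Hamiltonian. These minimize the variance within the subspace spanned by the scar configurations, but the minimum is still of order $M^{-2}$. The same scaling appears in other constructions [11–13]. Diffusive time scales have been discussed for Brownian circuits and for parent Hamiltonians of the $W$ state [14,15]. For the DH model, we know of no lifetime bound beyond order $M$.

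Here we go beyond this bound in two steps. We first show that each low-lying eigenstate of the parent Hamiltonian belongs to an almost invariant two-level system, which the field detunes. Diagonalizing this system lowers the variance from $M^{-2}$ to $M^{-4}$. We then bound the remaining decay rate, averaged over the field, by a constant times the *variance* instead of its square root. The table summarizes the outcome. The last two rows apply to the states of Refs. [8,10] as well as to the dressed states.

| | Best variance | Fidelity tends to one for |
|---|---|---|
| Refs. [8,10] | $O(M^{-2})$ | $t=o(M)$ |
| This work, every $h\ne0$ | $O(M^{-4})$ | $t=o(M^2)$ |
| This work, most $h$ | $O(M^{-4})$ | $t=o(M^4)$ |

Two earlier ideas are essential. The second member of the two-level system is the supersymmetric partner introduced in Ref. [10]. It is a long-wavelength relative of a pyramid scar state [4,8], which Hashimoto *et al.* [16] recently generated from local commutators on a ring. The average over the field builds on spectral averaging, a method from the theory of random operators [17,18]. Our operator family is not monotone in the field, so that method must be modified.

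Section II describes the model and its parent Hamiltonian. Section III constructs the dressed states, and Sec. IV proves the field-averaged bound. Section V applies the results to quench dynamics, and Sec. VI gives a summary. Two combinatorial calculations are placed in the appendices.

## II. DH model and its parent Hamiltonian

### A. Hamiltonian

We set $\hbar=1$ and consider the open chain with edge fields studied in Ref. [8],

$$
H=D\sum_{j=1}^{M}S_j^x(S_{j-1}^z-S_{j+1}^z)-h\sum_{j=1}^MS_j^z, \tag{1}
$$

where $D>0$, $M\ge4$, and $S_0^z=S_{M+1}^z=-\frac12$. The first term equals $T+T^\dagger$, with

$$
T=\frac D2\sum_{j=1}^MS_j^+(S_{j-1}^z-S_{j+1}^z). \tag{2}
$$

A spin flips only if its two neighbors are antiparallel. The number $n$ of up-spin domains, or solitons, is therefore conserved. We fix any $n$ with $1\le n\le M/2$, and $n$ may depend on $M$.

Let $K\ge0$ be the number of up spins minus $n$. The operator $T$ raises $K$ by one. With $E_n=h(M/2-n)$, we have

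$$
\tilde H\equiv H-E_n=T+T^\dagger-hK. \tag{3}
$$

Conjugation by $(-1)^K$ maps $\tilde H(h)$ to $-\tilde H(-h)$, so it suffices to take $h\ge0$.

We write $\mathcal H_0$ for the subspace $K=0$, in which all up spins are isolated. It is annihilated by $T^\dagger$. The QMBS state $|S_n\rangle$ is the equal-weight superposition of its basis configurations, and its energy is $E_n$ [8].

### B. Rod representation and magnon states

Let the $i$th domain occupy the sites $[a_i,b_i]$, and shift it to $[a_i-i+1,\,b_i-i+1]$. This is a bijection onto the arrangements of $n$ disjoint intervals, or rods, in a chain of

$$
L=M-n+1
$$

sites. Rods may touch. It extends a standard map for blockaded configurations [10,19] to the whole sector. By Eq. (2), $T$ acts on a wave function as

$$
(T\chi)(c)=\frac D2\sum_{\text{rods of length}\,\ge2}\big[\chi(c^{\rm R})-\chi(c^{\rm L})\big], \tag{4}
$$

where $c^{\rm R}$ and $c^{\rm L}$ are obtained from $c$ by deleting the right or the left end site of that rod.

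A configuration in $\mathcal H_0$ is an $n$-element set $Y\subset\{1,\dots,L\}$. A configuration with $K=1$ consists of a rod $\{y,y+1\}$ and a set $Z$ of $n-1$ other sites. On the latter, $T\chi$ equals $\frac D2[\chi(Z\cup\{y\})-\chi(Z\cup\{y+1\})]$. Hence

$$
H_{\rm p}\equiv T^\dagger T\big|_{\mathcal H_0}=\frac{D^2}{4}\sum_{y=1}^{L-1}u_y,\qquad u_y\equiv1-\pi_y, \tag{5}
$$

where $\pi_y$ exchanges sites $y$ and $y+1$. This ferromagnetic Heisenberg chain is the parent Hamiltonian found in Ref. [10]. Its ground state is $|S_n\rangle$, and its normalized one-magnon eigenstates are

$$
\psi_l(Y)\propto\sum_{y\in Y}f_l(y),\qquad f_l(y)=\cos\frac{\pi l(y-\frac12)}{L},\qquad \varepsilon_l=D^2\sin^2\frac{\pi l}{2L}, \tag{6}
$$

for $l=1,\dots,L-1$. Since $L>M/2$, the eigenvalues satisfy $\varepsilon_l\le\pi^2l^2D^2/M^2$.

The exact gap of the open ferromagnetic chain [20] gives $H_{\rm p}\ge\varepsilon_1$ on the orthogonal complement of $|S_n\rangle$ in $\mathcal H_0$. A normalized $\chi\in\mathcal H_0$ has energy variance $\langle\chi|H_{\rm p}|\chi\rangle$. To obtain an AQMBS state with variance below $\varepsilon_1$, we must therefore leave $\mathcal H_0$.

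## III. Dressed asymptotic scar states of the DH model

### A. Construction and energy variance

Let $|\psi\rangle$ be any normalized eigenstate of $H_{\rm p}$ with eigenvalue $\varepsilon>0$. It may contain several magnons. For $h>0$, define

$$
s=\frac{h+\sqrt{h^2+4\varepsilon}}{2},\qquad \omega=\frac{\varepsilon}{s}=s-h, \tag{7}
$$

and the normalized dressed state

$$
|\phi\rangle=\frac{(s+T)|\psi\rangle}{\sqrt{s^2+\varepsilon}}. \tag{8}
$$

**Result 1.** *The state $|\phi\rangle$ has mean energy $E_n+\omega$ and variance*

$$
\Delta E^2=\frac{\kappa\,\varepsilon^2}{s^2+\varepsilon}\le\frac{2\varepsilon^2}{h^2},\qquad \kappa\equiv\frac{\|T^2\psi\|^2}{\varepsilon^2}\le2. \tag{9}
$$

*For the dressed magnon $|\phi_l\rangle$ built from $|\psi_l\rangle$,*

$$
\kappa_l=\frac{M-2n}{M-n-1}\left(1-\frac4L\cos^2\frac{\pi l}{2L}\right)\le1. \tag{10}
$$

For fixed $l$ and $h$, and $n/M\to\rho<\frac12$, this gives

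$$
\Delta E^2\simeq\frac{1-2\rho}{(1-\rho)^5}\,\frac{\pi^4l^4D^4}{16\,h^2M^4}. \tag{11}
$$

At $n=M/2$, the states $|\phi_l\rangle$ are exact eigenstates.

To derive Eq. (9), we use $T^\dagger|\psi\rangle=0$, $T^\dagger T|\psi\rangle=\varepsilon|\psi\rangle$, and $KT|\psi\rangle=T|\psi\rangle$. They give

$$
\tilde H(s+T)|\psi\rangle=\varepsilon|\psi\rangle+(s-h)T|\psi\rangle+T^2|\psi\rangle .
$$

By Eq. (7), this is equivalent to

$$
(\tilde H-\omega)|\phi\rangle=\frac{|r\rangle}{\sqrt{s^2+\varepsilon}},\qquad |r\rangle\equiv T^2|\psi\rangle. \tag{12}
$$

The vector $|r\rangle$ has $K=2$ and is orthogonal to $|\phi\rangle$. The formulas for the mean energy and the variance follow.

It remains to bound $\kappa$. The reason it is bounded is that $T$ acts on $\mathcal H_0$ as a discrete gradient and $T^2$ as a second derivative, which the Laplacian $H_{\rm p}$ controls. In Appendix A we prove

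$$
\|T^2\chi\|^2\le2\|H_{\rm p}\chi\|^2\qquad\text{for all }\chi\in\mathcal H_0, \tag{13}
$$

and we derive Eq. (10).

### B. Orthogonality and entanglement entropy

We next check the other two defining properties of an AQMBS state. The state $|\phi\rangle$ is orthogonal to $|S_m\rangle$ for $m\neq n$ because the soliton numbers differ. It is orthogonal to $|S_n\rangle$ because $\varepsilon>0$ and $T|\psi\rangle$ has $K=1$.

Now cut the physical chain at any bond. Fix the number of up spins to the left of the cut and the spin at the last left site. There are at most $2(n+1)$ such choices. For each choice, the allowed left and right configurations are independent. The amplitude $\psi_l=\sum_if_l(a_i-i+1)$, up to normalization, is then a function of the left configuration plus a function of the right one. Thus $|\psi_l\rangle$ has Schmidt rank at most $4(n+1)$.

The operator $s+T$ is a sum of four product operators across the cut. The entanglement entropy of $|\phi_l\rangle$ is therefore at most $\ln[16(n+1)]$.

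### C. Lifetime at an arbitrary field

For a normalized state $|\chi\rangle$, let $F_\chi(t)=|\langle\chi|e^{-iHt}|\chi\rangle|^2$ and

$$
d_\chi(\tau)=\max_{0\le t\le\tau}\big\|(e^{-i(\tilde H-\omega)t}-1)\chi\big\|. \tag{14}
$$

Then $F_\chi(t)\ge1-d_\chi(\tau)^2$ for all $0\le t\le\tau$. We say that a sequence of states *survives up to* $\tau_M$ if $\min_{0\le t\le\tau_M}F_\chi(t)\to1$ as $M\to\infty$.

The triangle inequality gives $d_\chi\le d_\phi+2\|\chi-\phi\|$. The angle between $|\psi\rangle$ and $|\phi\rangle$ has tangent $\sqrt\varepsilon/s$, so $\|\psi-\phi\|\le\sqrt\varepsilon/h$. Together with Eq. (12), these facts yield

$$
d_\psi(\tau)\le\frac{2\sqrt\varepsilon}{h}+d_\phi(\tau),\qquad d_\phi(\tau)\le\frac{\sqrt2\,\varepsilon\tau}{h}. \tag{15}
$$

At every fixed $h>0$ and fixed $l$, both $|\phi_l\rangle$ and $|\psi_l\rangle$ thus survive up to any $\tau_M=o(M^2)$. The small parameter is $\sqrt{\varepsilon_l}/h=O(D/hM)$, so the field need not be large compared with $D$.

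The field is necessary. At $h=0$, the operator $(-1)^K$ anticommutes with $\tilde H$, and the return amplitude of $|\psi\rangle$ equals $\langle\cos\tilde Ht\rangle$. Its moments are $\langle\tilde H^2\rangle=\varepsilon$ and $\langle\tilde H^4\rangle=(1+\kappa)\varepsilon^2\le3\varepsilon^2$. Using $1-x^2/2\le\cos x\le1-x^2/2+x^4/24$, we find that the amplitude lies in $[0,\frac12]$ at $t=\sqrt{2/\varepsilon}$. The zero-field lifetime of $|\psi_l\rangle$ is therefore exactly of order $M$.

## IV. Lifetime at typical magnetic fields

### A. Field-averaged bound

Equation (15) allows the loss of fidelity to grow quadratically in time. Fermi's golden rule suggests linear growth, but applying it requires control of a many-body spectral function. We obtain this control after integrating over the field.

**Result 2.** *For every normalized eigenstate $|\psi\rangle$ of $H_{\rm p}$ with eigenvalue $\varepsilon>0$, and every $\tau>0$,*

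$$
\int_0^\infty h^2\,d_\phi(\tau)^2\,dh\;\le\;\pi\kappa\,\varepsilon^2\tau\;\le\;2\pi\varepsilon^2\tau. \tag{16}
$$

Here $|\phi\rangle$, $\omega$, and $\tilde H$ depend on $h$, while $|\psi\rangle$ does not. The inequality holds at finite $M$ for every $n$.

Before proving it, we state what it implies for the magnons. For $h_0,\delta>0$, Markov's inequality bounds the Lebesgue measure of the unfavorable fields:

$$
\big|\{h\ge h_0:\ d_{\phi_l}(\tau)>\delta\}\big|\le\frac{\pi^5l^4D^4\,\tau}{h_0^2\,\delta^2M^4}. \tag{17}
$$

Fix $l$, a sequence $n(M)$, and $\alpha>0$. The following statements hold for both $|\phi_l\rangle$ and $|\psi_l\rangle$.

1. For any $\tau_M=o(M^4)$, the states survive up to $\tau_M$, uniformly over all fields outside an $M$-dependent set whose measure tends to zero.
2. For almost every fixed $h$, the states survive up to $M^{3-\alpha}/D$.
3. For almost every fixed $h$, the states survive up to $M^{4-\alpha}/D$ along a set of system sizes of density one.

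For the first statement we may assume $D\tau_M\ge1$. Put $x=D\tau_M/M^4$, $\delta=x^{1/5}$, and $h_0=Dx^{1/5}$. The fields with $0\le h<h_0$ and those in Eq. (17) have total measure $O(Dx^{1/5})$. For all other fields, $d_{\phi_l}\le\delta$, and the extra term in Eq. (15) is $O(M^{-1/5})$.

For the other two statements, fix $h_0$ and put $\delta=M^{-\alpha/3}$. If $\tau=M^{3-\alpha}/D$, the measure in Eq. (17) is $O(M^{-1-\alpha/3})$, and the Borel-Cantelli lemma applies. If $\tau=M^{4-\alpha}/D$, it is $O(M^{-\alpha/3})$. The sum of $1/M$ over the sizes at which $h$ is unfavorable is then integrable in $h$, and hence finite for almost every $h$. Such a set of sizes has density zero by Kronecker's lemma. Finally, we let $h_0\to0$ along a sequence.

### B. Reduction to a resolvent

We first bound $d_\phi$ by the imaginary part of a resolvent, in the spirit of known sojourn-time estimates [21]. We use $s$ as the independent variable, so that $h=s-\varepsilon/s$. With $\eta=2/\tau$, define

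$$
\begin{aligned}
B(s)&\equiv\omega-\tilde H=sK-\frac{\varepsilon}{s}(K-1)-T-T^\dagger,\\
G(s)&\equiv\langle r|[B(s)+i\eta]^{-1}|r\rangle .
\end{aligned} \tag{18}
$$

The vector $|r\rangle$ is independent of $s$. We assume it is nonzero, since otherwise $d_\phi=0$.

Let $\lambda_j$ and $|j\rangle$ be the eigenvalues and eigenvectors of $B(s)$. For $0\le t\le\tau$,

$$
|e^{i\lambda t}-1|^2\le\min(\lambda^2\tau^2,4)\le\frac{8\lambda^2}{\lambda^2+\eta^2}.
$$

Equation (12) gives $\lambda_j^2|\langle j|\phi\rangle|^2=|\langle j|r\rangle|^2/(s^2+\varepsilon)$. Summing over $j$, we obtain

$$
d_\phi(\tau)^2\le\frac{4\tau}{s^2+\varepsilon}\,[-\operatorname{Im}G(s)]. \tag{19}
$$

In the next subsection we prove that, for every $\eta>0$,

$$
\int_0^\infty[-\operatorname{Im}G(s)]\,ds\le\frac\pi4\|r\|^2. \tag{20}
$$

Since $dh=(s^2+\varepsilon)s^{-2}ds$ and $0<h\le s$, Eqs. (19) and (20) give

$$
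\int_0^\infty h^2d_\phi(\tau)^2\,dh\le4\tau\int_{\sqrt\varepsilon}^\infty\frac{h^2}{s^2}[-\operatorname{Im}G(s)]\,ds\le\pi\tau\|r\|^2 .
$$

This is Eq. (16), because $\|r\|^2=\kappa\varepsilon^2$.

### C. Spectral averaging along the dressed energy

Standard spectral averaging [17,18] applies to a family that is monotone in its parameter. The family $B(s)$ is not: its diagonal part decreases on $K=0$ and increases on $K\ge1$. Nor can we hold $\omega$ fixed, since it varies by $O(\varepsilon)$ over a field interval and we need an energy resolution of order $\varepsilon^2$. We restore monotonicity by rescaling the even and odd values of $K$ in opposite ways.

Let $z$ lie in the upper half plane and put $s=\sqrt z$, with $\operatorname{Re}s>0$. Let $R$ be the diagonal operator equal to $s^{1/2}$ for even $K$ and $s^{-1/2}$ for odd $K$. The operator $T+T^\dagger$ connects opposite parities of $K$, so $R(T+T^\dagger)R=T+T^\dagger$. Consequently,

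$$
C(z)\equiv R\,[B(s)+i\eta]\,R=c_K-T-T^\dagger,
$$

where

$$
c_K=\begin{cases}Kz-(K-1)\varepsilon+i\eta s,&K\text{ even},\\[2pt] K-(K-1)\varepsilon/z+i\eta/s,&K\text{ odd}.\end{cases} \tag{21}
$$

The operator $\operatorname{Im}C=(C-C^\dagger)/2i$ is diagonal, with entries

$$
\operatorname{Im}c_K=\begin{cases}K\operatorname{Im}z+\eta\operatorname{Re}s,&K\text{ even},\\[2pt] (K-1)\varepsilon\operatorname{Im}z/|z|^2+\eta\operatorname{Re}s/|z|,&K\text{ odd}.\end{cases} \tag{22}
$$

Every entry is strictly positive, so $C(z)$ is invertible. This remains true on the positive real axis. The function

$$
g(z)\equiv\langle r|C(z)^{-1}|r\rangle=G(s)/s
$$

is therefore analytic in the upper half plane and continuous up to the positive real axis.

Put $|v\rangle=C^{-1}|r\rangle$, and let $P_2$ project onto $K=2$. Equation (22) gives $\operatorname{Im}C\ge2(\operatorname{Im}z)P_2$. Since $g=\langle r|P_2|v\rangle=\langle v|C^\dagger|v\rangle$, the Cauchy-Schwarz inequality yields

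$$
-\operatorname{Im}g=\langle v|\operatorname{Im}C|v\rangle\ge2\operatorname{Im}z\,\|P_2v\|^2\ge\frac{2\operatorname{Im}z\,|g|^2}{\|r\|^2}. \tag{23}
$$

It follows that $-\operatorname{Im}g\ge0$ and $|g(z)|\le\|r\|^2/(2\operatorname{Im}z)$.

We now use the Herglotz representation theorem [22]. It states that an analytic function $m$ on the upper half plane with $\operatorname{Im}m\ge0$ and $|m(z)|\le A/\operatorname{Im}z$ has the form $m(z)=\int d\nu(x)/(x-z)$, where $\nu$ is a positive measure of total mass at most $A$. Applied to $m=-g$, it gives

$$
\int_{-\infty}^\infty[-\operatorname{Im}g(x+iy)]\,dx\le\frac\pi2\|r\|^2\qquad(y>0).
$$

We restrict the integral to $x>0$ and let $y\to0$ using Fatou's lemma. Substituting $x=s^2$ and $g=G/s$ gives Eq. (20). This completes the proof of Result 2.

## V. Quench dynamics of the asymptotic scar states

### A. The original AQMBS states

The AQMBS states of Ref. [8] are

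$$
|AS_n\rangle\propto\sum_{j=1}^M\cos\!\Big(\frac{\pi j}{M+1}\Big)P_{j-1}S_j^+P_{j+1}|S_{n-1}\rangle, \tag{24}
$$

where $P_j=\frac12-S_j^z$. They are not eigenstates of $H_{\rm p}$, because the modulation uses physical coordinates instead of rod coordinates. They are nevertheless close to the lowest magnon. In Appendix B we show that, with a suitable choice of phase,

$$
\|AS_n-\psi_1\|\le\frac{\pi\sqrt n}{M+1}\qquad\text{for all }1\le n\le M/2. \tag{25}
$$

Combining this with Eq. (15), we obtain

$$
d_{AS_n}(\tau)\le\frac{2\pi\sqrt n}{M+1}+\frac{2\sqrt{\varepsilon_1}}{h}+d_{\phi_1}(\tau). \tag{26}
$$

Thus $|AS_n\rangle$ survives up to any $o(M^2)$ at every $h\ne0$, and statements 1–3 of Sec. IV A hold for it.

In particular, at any fixed nonzero field the fidelity at fixed $t/M$ tends to one. A nontrivial scaling function of $t/M$, as seen numerically in Ref. [8], can persist at large $M$ only if $h=O(D/M)$.

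Appendix B also shows that the variance of $|AS_n\rangle$ is $\varepsilon_1[1+O(M^{-1})]$, uniformly in $n$. This proves the $M^{-2}$ law observed numerically for large $n$ in Ref. [8].

### B. Wave packets and revivals

Consider a wave packet $|\Psi\rangle=\sum_{l=1}^{l_{\max}}A_l|\psi_l\rangle$ with fixed $l_{\max}$ and fixed coefficients, and let $h\ge h_0>0$. For $t\le\tau$, the state $e^{-i\tilde Ht}|\Psi\rangle$ differs from $\sum_lA_le^{-i\omega_lt}|\psi_l\rangle$ by at most $\sum_l|A_l|\,d_{\psi_l}(\tau)$ in norm.

Equation (7) gives $0\le\varepsilon_l/h-\omega_l\le\varepsilon_l^2/h^3$. Hence $\omega_l=\pi^2l^2D^2/(4hL^2)+O(M^{-4})$. For any $\tau_M=o(M^4)$, and for fields outside a set whose measure tends to zero, we conclude that

$$
e^{-i\tilde Ht}|\Psi\rangle=\sum_lA_l\,e^{-2\pi il^2t/t_{\rm R}}|\psi_l\rangle+o(1),\qquad t_{\rm R}=\frac{8hL^2}{\pi D^2}, \tag{27}
$$

uniformly for $t\le\tau_M$. The same holds for almost every fixed $h$ up to $t=M^{3-\alpha}/D$.

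The profile $f=\sum_lA_lf_l$ therefore obeys the free Schrödinger equation $i\partial_tf=-(D^2/4h)\,\partial_y^2f$ with Neumann boundary conditions. Every such packet revives at multiples of $t_{\rm R}$, for a number of periods that diverges with $M$. The motion between revivals is nontrivial: for example, $(|\psi_1\rangle+|\psi_2\rangle)/\sqrt2$ becomes orthogonal to itself at $t_{\rm R}/6$, up to $o(1)$.

Revivals of AQMBS states were also reported in Ref. [10]. Those in Eq. (27) occur within one soliton sector, on a time scale where even the improved variance bound (15) no longer tends to zero.

### C. Domain-wall-conserving model and experimental implications

Our results carry over to the model of Iadecola and Schecter [3], with the same frozen boundary spins:

$$
H_{\rm DWC}=J\sum_{j=1}^MS_j^x(1-4S_{j-1}^zS_{j+1}^z)-h\sum_{j=1}^MS_j^z+J_z\sum_{j=0}^MS_j^zS_{j+1}^z .
$$

The last term is constant at fixed $n$. The diagonal unitary $(-1)^{\sum_ia_i}$ reverses the sign of every move of a left domain wall, which turns Eq. (1) into the first two terms with $J=D/2$. It changes Schmidt ranks by at most a factor of two.

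Asari *et al.* [13] have given circuits that approximately prepare the undressed magnon states of this model. By Eq. (15), the long lifetimes do not require preparing the dressing. They follow from applying a uniform field during the evolution.

## VI. Summary

We have shown that a nonzero Zeeman field changes how the lifetime of AQMBS states in the DH model scales with system size. An eigenstate of the parent Hamiltonian with eigenvalue $\varepsilon$ can be dressed so that its variance falls from $\varepsilon$ to at most $2\varepsilon^2/h^2$. Its loss of fidelity, integrated over the field with weight $h^2$, is then at most $2\pi\varepsilon^2t$. For long-wavelength magnons, and for the states of Ref. [8], these bounds give survival up to $o(M^2)$ at every nonzero field and up to $o(M^4)$ at most fields. They hold at every soliton density.

At $h\ne0$ our results are lower bounds on the lifetime. The golden rule suggests that $M^4$ is the actual scale for $0<\rho<\frac12$, but we have not proved that the states decay. The averaging argument also does not locate the exceptional fields. These two questions remain open, as does the extension to the chain without edge fields.

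## Appendix A: Norm of the residual vector

Here we prove Eqs. (13) and (10). A configuration with $K=2$ is of one of two kinds. In the formulas below, we display only the arguments of $\chi\in\mathcal H_0$ that change. The remaining rods have length one and lie outside the displayed rods.

The first kind has one rod $\{y-1,y,y+1\}$. Applying Eq. (4) twice gives

$$
T^2\chi=\frac{D^2}{4}\big[\chi(y-1)-2\chi(y)+\chi(y+1)\big]. \tag{A1}
$$

The second kind has two rods $\{y,y+1\}$ and $\{y',y'+1\}$ with $y'\ge y+2$. They can be shortened in either order, so

$$
T^2\chi=\frac{D^2}{2}\big[\chi(y,y')-\chi(y+1,y')-\chi(y,y'+1)+\chi(y+1,y'+1)\big]. \tag{A2}
$$

Use $1$ and $0$ for occupied and empty sites. Then $u_y=(|10\rangle-|01\rangle)(\langle10|-\langle01|)$ on sites $y,y+1$. Let $w_y=|w\rangle\langle w|$ on sites $y-1,y,y+1$, where $|w\rangle=|100\rangle-2|010\rangle+|001\rangle$. Equations (A1) and (A2) give

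$$
\|T^2\chi\|^2=\frac{D^4}{16}\,\langle\chi|\Big(\sum_{y=2}^{L-1}w_y+4\sum_{y'\ge y+2}u_yu_{y'}\Big)|\chi\rangle. \tag{A3}
$$

We compare this with $H_{\rm p}^2$ by grouping terms into three-site clusters, as in Knabe's method [23]. Put $X_y=u_{y-1}+u_y$. Since $u_y^2=2u_y$,

$$
X_y^2-X_y=u_{y-1}+u_y+u_{y-1}u_y+u_yu_{y-1},
$$

and hence

$$
\frac{16}{D^4}H_{\rm p}^2=\sum_{y=2}^{L-1}(X_y^2-X_y)+u_1+u_{L-1}+2\sum_{y'\ge y+2}u_yu_{y'}. \tag{A4}
$$

If the three sites hold zero or three particles, $X_y$ vanishes. If they hold one or two, $X_y$ is the Laplacian of a three-site path, with eigenvalues $0$, $1$, and $3$. For one particle, the eigenvector with eigenvalue $3$ is $|w\rangle/\sqrt6$, so $X_y^2-X_y=w_y$ in that case. Therefore $X_y^2-X_y\ge w_y\ge0$ in general. The operators $u_y$ and the commuting products $u_yu_{y'}$ are also nonnegative. Comparing Eqs. (A3) and (A4) proves Eq. (13).

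Now take $\chi(Y)=\sum_{y\in Y}f_l(y)$. Using $\sum_yf_l(y)=0$ and $\sum_yf_l(y)^2=L/2$, we find

$$
\|\chi\|^2=\left[\binom{L-1}{n-1}-\binom{L-2}{n-2}\right]\frac L2=\binom{L-2}{n-1}\frac L2 .
$$

The mixed difference (A2) vanishes. Equation (A1) equals $-\varepsilon_lf_l(y)$ for each of the $\binom{L-3}{n-1}$ placements of the other rods. Thus

$$
\|T^2\chi\|^2=\varepsilon_l^2\binom{L-3}{n-1}\sum_{y=2}^{L-1}f_l(y)^2=\varepsilon_l^2\binom{L-3}{n-1}\left(\frac L2-2\cos^2\frac{\pi l}{2L}\right).
$$

The ratio of the binomial coefficients is $(L-n-1)/(L-2)=(M-2n)/(M-n-1)$. This gives Eq. (10).

## Appendix B: Overlap with the original AQMBS states

Here we prove Eq. (25). Write $Y=\{y_1<\dots<y_n\}$. The $i$th up spin is at the physical site $y_i+i-1$. Up to normalization, the wave functions of $|AS_n\rangle$ and $|\psi_1\rangle$ are

$$
a(Y)=\frac{\sum_i\cos\frac{\pi(y_i+i-1)}{M+1}}{2\sin\frac{\pi}{2(M+1)}},\qquad m(Y)=\frac{\sum_if_1(y_i)}{2\sin\frac{\pi}{2L}} .
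$$

Both are odd under reflection, and therefore orthogonal to $|S_n\rangle$. We estimate $b=a-m$ through its gradient.

For an $(n-1)$-element set $Z$ avoiding $y$ and $y+1$, let $\nabla\chi=\chi(Z\cup\{y\})-\chi(Z\cup\{y+1\})$. Let $q$ be the number of elements of $Z$ to the left of $y$. Then

$$
\nabla a=\sin\frac{\pi(y+q+\frac12)}{M+1},\qquad\nabla m=\sin\frac{\pi y}{L}.
$$

Since $M+1=L+n$,

$$
|\nabla b|\le\frac{\pi|\xi|}{M+1},\qquad\xi\equiv q+\frac12-\frac{ny}{L}. \tag{B1}
$$

When $Z$ is uniformly distributed, $q$ is hypergeometric. Its mean is $(n-1)(y-1)/(L-2)$, and its variance is at most $(n-1)/4$. The mean of $\xi$ is

$$
\frac{(y-L/2)(2n-L)}{L(L-2)},
$$

which has modulus at most $\frac12$ for $1\le y\le L-1$. The mean of $\xi^2$ is therefore at most $n/4$.

By Eq. (5), $\langle\chi|H_{\rm p}|\chi\rangle=\frac{D^2}{4}\sum_{y,Z}|\nabla\chi|^2$. Using $\sum_{y=1}^{L-1}\sin^2(\pi y/L)=L/2$, we obtain

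$$
\langle b|H_{\rm p}|b\rangle\le\gamma^2\langle m|H_{\rm p}|m\rangle=\gamma^2\varepsilon_1\|m\|^2,\qquad\gamma^2\equiv\frac{\pi^2n}{2(M+1)^2}<1. \tag{B2}
$$

The gap inequality $H_{\rm p}\ge\varepsilon_1$ applies to $b$ and gives $\|b\|\le\gamma\|m\|$. The angle between $a$ and $m$ is thus acute, with sine at most $\gamma$. The normalized vectors differ by at most $\sqrt2\gamma$, which is Eq. (25).

Finally, the component of $a$ along $m$ has norm at least $(1-\gamma)\|m\|$. The orthogonal component of $a$ is that of $b$, and its contribution to $\langle a|H_{\rm p}|a\rangle$ is bounded by Eq. (B2). The energy variance of $|AS_n\rangle$ therefore satisfies

$$
\varepsilon_1\le\Delta E^2\le\varepsilon_1\left[1+\frac{\gamma^2}{(1-\gamma)^2}\right]. \tag{B3}
$$

## References

[1] H. Bernien *et al.*, Nature **551**, 579 (2017).

[2] C. J. Turner, A. A. Michailidis, D. A. Abanin, M. Serbyn, and Z. Papić, Nat. Phys. **14**, 745 (2018).

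[3] T. Iadecola and M. Schecter, Phys. Rev. B **101**, 024306 (2020).

[4] D. K. Mark, C.-J. Lin, and O. I. Motrunich, Phys. Rev. B **101**, 195131 (2020).

[5] L. Gotta, S. Moudgalya, and L. Mazza, Phys. Rev. Lett. **131**, 190401 (2023).

[6] L. Logarić, J. Goold, and S. Dooley, arXiv:2604.12296.

[7] S. Kodama, A. Tanaka, and Y. Kato, Phys. Rev. B **107**, 024403 (2023).

[8] M. Kunimi, T. Tomita, H. Katsura, and Y. Kato, arXiv:2306.05591.

[9] L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).

[10] M. Kunimi, Y. Kato, and H. Katsura, arXiv:2505.04853.

[11] J. Ren, Y.-P. Wang, and C. Fang, arXiv:2405.00785.

[12] M. Kunimi, T. Haga, and M. Nakagawa, arXiv:2610.09662.

[13] Y. Asari, M. Kunimi, and T. Nikuni, arXiv:2611.33987.

[14] S. Moudgalya and O. I. Motrunich, PRX Quantum **5**, 040330 (2024).

[15] L. Gioia, S. Moudgalya, and O. I. Motrunich, arXiv:2510.24713.

[16] D. Hashimoto, M. Kunimi, and T. Nikuni, arXiv:2612.34314.

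[17] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[18] J. M. Combes, P. D. Hislop, and E. Mourre, Trans. Am. Math. Soc. **348**, 4883 (1996).

[19] S.-A. Cheong and C. L. Henley, Phys. Rev. B **80**, 165124 (2009).

[20] T. Koma and B. Nachtergaele, Lett. Math. Phys. **40**, 1 (1997).

[21] J. Asch, O. Bourget, V. Cortés, and C. Fernández, arXiv:1507.06600.

[22] G. Teschl, *Mathematical Methods in Quantum Mechanics* (American Mathematical Society, 2009), Sec. 3.4.

[23] S. Knabe, J. Stat. Phys. **52**, 627 (1988).
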